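\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Fuglede's conjecture in eight dimensions without a computer]{A computer-free proof of Fuglede's conjecture in eight dimensions over the field with two elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ferguson and Iosevich proved that, in dimensions seven and eight over the field with two elements, the spectral sets, the tiles, and the sets with a linear-subspace tiling complement all coincide. Their proof rests on computer searches through the classifications of Hadamard matrices of order 32 and perfect codes of length 15. We give a short proof which needs neither a computer nor any classification of matrices, codes, or tiles. After a reduction to spanning sets, the Fourier transforms of the relevant spectral pairs are divisible by eight. This forces a spectrum of size 32 to contain three parallel pairs of points, and these six points lead to a subspace complement. Tiles of size 16 are treated with two quadratic forms. Finally, we construct a spectral tile in dimension nine with no subspace tiling complement, so the three-way equivalence stops at dimension eight.
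\end{abstract}
\maketitle
{\small\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}\label{sec:introduction}

In this paper, we give an elementary proof of the theorem of Ferguson and Iosevich \cite{FI} on Fuglede's conjecture in $\Z_2^7$ and $\Z_2^8$. Every step can be checked by hand. We also show that their conclusion about subspace complements fails in $\Z_2^9$.

Fuglede \cite{Fuglede} conjectured that a set $E\subset\mathbb R^d$ of finite positive measure tiles by translation exactly when $L^2(E)$ admits an orthogonal basis of exponentials. The first counterexample, due to Tao \cite{Tao}, was built in a finite vector space, and the finite problem has since been studied for its own sake.

Let $E$ be a nonempty subset of a finite abelian group $G$. We write $E\oplus T=G$ if addition is a bijection from $E\times T$ onto $G$. In that case $E$ is a \emph{tile} and $T$ is a \emph{tiling complement}. A \emph{spectrum} for $E$ is a set $\Lambda$ of $|E|$ characters which are pairwise orthogonal on $E$. If there is one, then $E$ is \emph{spectral} and $(E,\Lambda)$ is a \emph{spectral pair}.

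For a prime $p$, tiles and spectral sets coincide in $\Z_p^2$, by a theorem of Iosevich, Mayeli, and Pakianathan \cite{IMP}. The general theory in $\Z_p^d$ is set out by Aten et al.\ \cite{Aten}. For $p=2$, Ferguson and Sothanaphan \cite{FS} confirmed the conjecture for $d\le6$, partly by computer, and refuted it for $d\ge10$. Kadowaki \cite{Kadowaki} settled $d=7$, also with computer assistance. Ferguson and Iosevich \cite[Theorem 1.1]{FI} then proved the following result, which they state for $d=7$ and $d=8$.

\begin{theorem}\label{thm:main}
For $d\le8$ and nonempty $E\subseteq\Z_2^d$, these conditions are equivalent:
\begin{enumerate}
\item $E$ is spectral;
\item $E$ is a tile;
\item $E\oplus K=\Z_2^d$ for some linear subspace $K$.
\end{enumerate}
\end{theorem}

The proof in \cite{FI} draws on four classifications: tiles with at most eight points \cite{CLVZ}, Hadamard matrices of order 16 \cite{Hall}, Hadamard matrices of order 32 \cite{KT}, and perfect codes of length 15 \cite{OP}. The last two are themselves computer results, and the proof scans their $6{,}857{,}010$ and $5{,}983$ representatives. We use none of the four. Two short arguments are retained from the earlier work, with proofs: Kadowaki's determinant bound, and the quarter-density argument of Ferguson and Iosevich. Beyond linear algebra and Fourier inversion, we quote only the normal form of a quadratic form over $\Z_2$.

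From now on $G=\Z_2^d$ and $N=2^d$. We identify $u\in G$ with the character $\chi_u(x)=(-1)^{u\cdot x}$. For $A\subseteq G$ we put
\[
 W_A(u)=\sum_{a\in A}\chi_u(a),\qquad \sigma(A)=\sum_{a\in A}a.
\]
Angle brackets denote linear span, and $K^\perp$ is the annihilator of $K$ for the dot product. Subspaces and quotients of $G$ are regarded as spaces $\Z_2^r$, the characters of $G/K$ being indexed by $K^\perp$. A \emph{period} of $A$ is a vector $z\ne0$ with $A+z=A$. As in \cite{CLVZ}, a set satisfying condition (3) is called a \emph{linear tile}.

Our main tool is divisibility of $W_A$ by eight. It holds for both members of a spanning spectral pair whose size is a multiple of eight. By itself it makes a set of 16 points a linear tile. For a spectrum of 32 points, it produces six points in an affine three-dimensional subspace. The corresponding characters cut $E$ into eight cells of four points, and orthogonality on all eight cells can be tested on just two of them. A pigeonhole argument then gives a spectrum which is a subspace.

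Section~\ref{sec:fourier} collects the Fourier identities and the two retained arguments. Section~\ref{sec:even} develops the consequences of divisibility by eight. We treat spectral sets in Section~\ref{sec:spectral} and tiles in Section~\ref{sec:tiles}, where the proof of Theorem~\ref{thm:main} is completed. Section~\ref{sec:nine} contains the example in dimension nine, and Section~\ref{sec:questions} lists two questions.

\section{Fourier transforms and spectral cardinalities}\label{sec:fourier}

Fourier inversion and Parseval's identity read
\begin{equation}\label{eq:parseval}
 \sum_{u\in G}W_A(u)\chi_u(x)=N1_A(x),\qquad
 \sum_{u\in G}W_A(u)^2=N|A|.
\end{equation}
The character matrix of a spectral pair $(E,\Lambda)$ is square with orthogonal rows of equal length, so its columns are orthogonal too. Thus $(\Lambda,E)$ is a spectral pair, $W_E$ vanishes on $(\Lambda+\Lambda)\setminus\{0\}$, and $W_\Lambda$ vanishes on $(E+E)\setminus\{0\}$. We have $E\oplus T=G$ exactly when $|E||T|=N$ and $(E+E)\cap(T+T)=\{0\}$. In that case
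\begin{equation}\label{eq:tiling}
 W_E(u)W_T(u)=W_G(u)=0\qquad(u\ne0).
\end{equation}
In a spectral pair or a tiling, each of the two sets may be translated freely.

For a subspace $L$, expanding the indicator of $x+L^\perp$ in characters gives
\begin{equation}\label{eq:slice}
 W_{A\cap(x+L^\perp)}(u)=\frac1{|L|}\sum_{v\in L}\chi_v(x)W_A(u+v).
\end{equation}
We say that $L$ \emph{balances} $A$ if $W_A$ vanishes on $L\setminus\{0\}$. Equivalently, by \eqref{eq:slice} with $u=0$, every coset of $L^\perp$ contains $|A|/|L|$ points of $A$. Hence $E$ is a linear tile if and only if some subspace with $|E|$ elements balances it. Such a subspace is a spectrum. Condition (3) of Theorem~\ref{thm:main} therefore implies the other two.

We will lower the dimension by means of three standard observations.

\begin{lemma}\label{lem:lift}
In each of the following situations, $E$ is a linear tile of $G$.
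\begin{enumerate}
\item $E$ is a linear tile of a subspace $V$ containing it.
\item A subspace $K$ meets $E+E$ only in zero, and the image of $E$ is a linear tile of $G/K$.
\item $E$ has a period $z$, and its image is a linear tile of $G/\langle z\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, add a linear complement of $V$ to the given tiling complement. In the second, take the inverse image of the given complement. In the third, take a linear complement of $\langle z\rangle$ inside that inverse image.
\end{proof}

The next proof is that of \cite[Section 4]{Kadowaki}, with the arithmetic rearranged.

\begin{lemma}[Kadowaki]\label{lem:power}
If $d\le8$, the size of a spectral subset of $G$ is a power of two.
\end{lemma}

\begin{proof}
Let $m$ be the size, and let $2^\nu$ be the largest power of two dividing $m$. Regard coordinates as the integers $0$ and $1$. Then
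\[
 \chi_u(x)=\prod_{i=1}^d(1-2u_ix_i)
 =\sum_{I\subseteq\{1,\ldots,d\}}(-2)^{|I|}\prod_{i\in I}u_i\prod_{i\in I}x_i.
\]
By the Cauchy--Binet formula, the determinant of the character matrix is an integer combination of numbers $2^{|I_1|+\cdots+|I_m|}$ with $I_1,\ldots,I_m$ distinct. For any $k$, each such exponent is at least $km-t_k$, where $t_k=\sum_{j<k}(k-j)\binom8j$. The determinant has absolute value $m^{m/2}$, so
\[
 (k-\nu/2)\,m\le t_k.
\]
Here $t_1,t_2,t_3,t_4$ are $1,10,47,140$. For $\nu=0,\ldots,6$, the choice $k=\lfloor\nu/2\rfloor+1$ bounds $m$ by $1,2,10,20,47,94,140$, respectively. In each case $m<3\cdot2^\nu$. The same holds for $\nu\ge7$, since $m\le256$. Thus $m=2^\nu$.
\end{proof}

The following is part of \cite[Theorem 2.4]{FI}. The half-density case is in \cite{Aten}.

\begin{lemma}[Ferguson and Iosevich]\label{lem:quarter}
A spectral set of size $N$, $N/2$, or $N/4$ is a linear tile.
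\end{lemma}

\begin{proof}
Let $(E,\Lambda)$ be a spectral pair. It suffices to find a subspace of size $N/|E|$ in $\supp W_\Lambda$, because this support meets $E+E$ only in zero. If $|E|=N$, take $\{0\}$. Otherwise $W_\Lambda(s)\ne0$ for some $s\ne0$, and $\langle s\rangle$ serves when $|E|=N/2$. When $|E|=N/4$, consider the identity
\[
 \sum_{t\in G}W_\Lambda(t)W_\Lambda(s+t)=NW_\Lambda(s).
\]
The terms $t=0$ and $t=s$ account for only half of the right side. Some other term is therefore nonzero, and we take $\langle s,t\rangle$.
\end{proof}

\section{Doubly even sets}\label{sec:even}

For a function $\alpha:G\to\Z_2$, let $n_A(\alpha)$ be the number of points of $A$ at which $\alpha=1$. Then
\begin{equation}\label{eq:weights}
 n_A(\alpha+\beta)=n_A(\alpha)+n_A(\beta)-2n_A(\alpha\beta).
\end{equation}
We write $n_A(u)$ when $\alpha(x)=u\cdot x$, so that
\begin{equation}\label{eq:mod4}
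 W_A(u)=|A|-2n_A(u),\qquad n_A(u)\equiv u\cdot\sigma(A)\pmod2.
\end{equation}

\begin{definition}
A set $A$ is \emph{doubly even} if every value of $W_A$ is divisible by eight.
\end{definition}

Equivalently, eight divides $|A|$ and four divides $n_A(\alpha)$ for every affine function $\alpha$. The property is unchanged if we translate $A$ or replace $G$ by a subspace containing $A$. By \eqref{eq:weights}, a doubly even set satisfies
\begin{equation}\label{eq:orthogonal}
 \sum_{x\in A}\alpha(x)\beta(x)=0\quad\text{in }\Z_2
 \qquad(\alpha,\beta\text{ affine}).
\end{equation}
The name comes from coding theory. There the next lemma is a familiar property of the binary code of a Hadamard matrix; see \cite{AK}.

\begin{lemma}\label{lem:even}
Let $(E,\Lambda)$ be a spectral pair whose size is divisible by eight. If $E$ contains zero and spans $G$, then $\Lambda$ is doubly even.
\end{lemma}

\begin{proof}
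For $u\in E+E$, the number $n_\Lambda(u)$ is $0$ or $|\Lambda|/2$, and so is divisible by four. Since $E\subseteq E+E$, equation \eqref{eq:weights} shows that the $\Z_2$-valued bilinear form $\sum_{\lambda\in\Lambda}(u\cdot\lambda)(v\cdot\lambda)$ vanishes for $u,v\in E$. It therefore vanishes identically. By \eqref{eq:weights} again, $n_\Lambda$ is additive modulo four. It is zero modulo four on $E$, and hence on $G$.
\end{proof}

Suppose now that $E$ is doubly even and is balanced by a subspace $L$ of size $|E|/2$. Each coset $y\in Y=G/L^\perp$ contains two points of $E$. We call them an \emph{$L$-pair}, and denote their difference by $\delta(y)\in L^\perp\setminus\{0\}$. Taking $\beta$ in \eqref{eq:orthogonal} to be each coordinate function in turn gives
\begin{equation}\label{eq:delta}
 \sum_{y\in Y}\alpha(y)\delta(y)=0
 \qquad(\alpha:Y\to\Z_2\text{ affine}).
\end{equation}
If zero is outside the affine span of $\delta(Y)$, there is a $u$ with $u\cdot\delta(y)=1$ for all $y$. Every coset of $L^\perp\cap u^\perp$ then contains exactly one point of $E$. Thus
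\begin{equation}\label{eq:criterion}
 \text{$E$ is a linear tile unless zero lies in the affine span of $\delta(Y)$.}
\end{equation}
We apply this first to 16 points and then to 32.

\begin{lemma}\label{lem:sixteen}
A doubly even set of 16 points is a linear tile.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, we may assume that the set $E$ contains zero and spans $G$. Then $W_E(u)\in\{0,\pm8\}$ for $u\ne0$. By \eqref{eq:parseval}, the support of $W_E$ has $N/4-4$ nonzero points. Let $M$ be a maximal subspace balancing $E$. By maximality, every other coset of $M$ meets the support. (This is the binary case of the Bose--Burton bound \cite{BB}.) Hence $N/|M|-1\le N/4-4$, and so $|M|\ge8$.

Choose $L\subseteq M$ of size eight. Then $Y$ has dimension three, and \eqref{eq:delta} says that $\delta$ sums to zero over every affine plane of $Y$. Thus $\delta$ is an affine map. Its image is an affine subspace avoiding zero, and \eqref{eq:criterion} applies.
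\end{proof}

\begin{lemma}\label{lem:pairs}
Let $E\subset\Z_2^8$ be a doubly even set of 32 points, balanced by a four-dimensional subspace $L$. If $E$ is not a linear tile, there are three $L$-pairs whose differences sum to zero.
\end{lemma}

\begin{proof}
Suppose that there are no such pairs. By \eqref{eq:criterion}, some subset $D\subseteq\delta(Y)$ of odd size has sum zero. A smallest such $D$ is affinely independent, since a nonempty subset of even size and sum zero could be deleted. As $\dim L^\perp=4$ and $|D|\ne1,3$, the set $D$ has five points and is an affine basis of $L^\perp$. Every nonzero vector of $L^\perp\setminus D$ is a sum of three points of $D$, and so is the sum of the other two. Our supposition therefore gives $\delta(Y)=D$.

Since $|Y|=16$, some fiber $Z$ of $\delta$ has one, two, or three points. Because $D$ is affinely independent, $1_Z=\beta\circ\delta$ for some affine function $\beta$. Every affine function $\alpha$ on $Y$ has sum zero, so \eqref{eq:delta} gives $\sum_{y\in Z}\alpha(y)=0$. But any three or fewer points are affinely independent, so $\alpha$ can be chosen to equal one at exactly one point of $Z$. This is a contradiction.
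\end{proof}

\section{Spectral sets}\label{sec:spectral}

The essential case is that of 32 points in dimension eight. We start by locating six points of the spectrum.

\begin{lemma}\label{lem:six}
A doubly even set $\Lambda\subset\Z_2^8$ of 32 points has a translate containing
\[
 0,\quad a,\quad b,\quad a+b,\quad c,\quad a+c
\]
for some linearly independent $a,b,c$.
\end{lemma}

\begin{proof}
The function $r(x)=|\Lambda\cap(\Lambda+x)|$ has Fourier transform $W_\Lambda^2$. Since $W_\Lambda^4\ge64W_\Lambda^2$, Parseval's identity gives
\[
 \sum_x r(x)^2=\frac1{256}\sum_uW_\Lambda(u)^4
 \ge\frac{32^4+64(256\cdot32-32^2)}{256}=5888.
\]
If $r(x)\le4$ for all $x\ne0$, the left side would be at most $32^2+4\cdot32\cdot31=4992$. Hence $r(a)>4$ for some $a\ne0$, and $\Lambda$ contains three cosets of $\langle a\rangle$. Translate one of them to $\langle a\rangle$.
\end{proof}

\begin{proposition}\label{prop:thirtytwo}
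If $(E,\Lambda)$ is a spectral pair of doubly even sets of 32 points in $\Z_2^8$, then $E$ is a linear tile.
\end{proposition}

\begin{proof}
Suppose that it is not. Translate $\Lambda$ as in Lemma~\ref{lem:six}, and put $F=\langle a,b,c\rangle$. Then $|\Lambda\cap F|\ge6$ and $F\subseteq\Lambda+\Lambda$. Thus $F$ balances $E$, and the cosets of $F^\perp$ cut $E$ into eight \emph{cells} of four points. The function $e\mapsto a\cdot e$ is constant on each cell, and we call its value the \emph{type} of the cell.

Let $A$ be a cell of type $i$. For $\lambda\in\Lambda\setminus F$, six of the eight terms in \eqref{eq:slice} vanish by orthogonality, leaving
\begin{equation}\label{eq:two-terms}
 8|W_A(\lambda)|=\bigl|W_E(\lambda+b+c)+(-1)^iW_E(\lambda+a+b+c)\bigr|.
\end{equation}
For $\lambda\in F$ we have $|W_A(\lambda)|=4$. So the restriction of $|W_A|$ to $\Lambda$ depends only on the type of $A$.

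Fix cells $A_0$ and $A_1$ of types $0$ and $1$. Call $\lambda\in\Lambda$ \emph{good} if $W_{A_0}(\lambda)=W_{A_1}(\lambda)=0$. For a good point, both terms in \eqref{eq:two-terms} are zero, so $W_E$ vanishes on all of $\lambda+F$. Let $\Gamma\subseteq(G/F)\setminus\{0\}$ be the set of cosets containing a good point. Then
\begin{equation}\label{eq:sum-free}
 (\gamma+\Gamma)\cap\Gamma=\varnothing\qquad(\gamma\in\Gamma).
\end{equation}
Indeed, three members of $\Gamma$ with sum zero would form, together with $F$, a five-dimensional subspace balancing $E$.

We next count good points. Put $\sigma_i=\sigma(A_i)$ and $H_i=\sigma_i^\perp$, and let $U_i$ be the subspace of all $u$ for which $\chi_u$ is constant on $A_i$. Then $F\subseteq U_i\subseteq H_i$. The function $|W_{A_i}|$ equals $4$ on $U_i$, equals $0$ on $H_i\setminus U_i$, and equals $2$ outside $H_i$. The four characters indexed by $A_i$ are orthogonal on $\Lambda$. For $u\in H_i$ this gives
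\[
 128=\sum_{\lambda\in\Lambda}W_{A_i}(\lambda+u)^2
 =16\,|\Lambda\cap(u+U_i)|+4\,|\Lambda\setminus H_i|.
\]
Hence all cosets of $U_i$ in $H_i$ contain the same number $p_i$ of points of $\Lambda$, and
\begin{equation}\label{eq:p}
 |\Lambda\setminus H_i|=32-4p_i,\qquad 6\le p_i\le8.
\end{equation}
The lower bound comes from $F\subseteq U_i$. It follows that $W_{A_i}$ is nonzero at $32-3p_i\le14$ points of $\Lambda$. At least six of these points are common to $i=0$ and $i=1$. There are therefore at least $32-22=10$ good points, and they all lie in $H_0\cap H_1$.

For any good point $\lambda$, the subspace $L=F+\langle\lambda\rangle$ balances $E$. Lemma~\ref{lem:pairs} gives three $L$-pairs whose differences are the nonzero points of a two-dimensional subspace $P\subseteq L^\perp$. Since $P\subseteq E+E$, it balances $\Lambda$. Thus
\begin{equation}\label{eq:eight}
 F\cup(\lambda+F)\subseteq P^\perp,\qquad |\Lambda\cap P^\perp|=8.
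\end{equation}
At least six of these eight points are in $F$. Consequently, no coset of $F$ contains more than two good points. We now consider the three possible dimensions of $\langle\sigma_0,\sigma_1\rangle$.

First suppose that $\sigma_0=\sigma_1=0$, so that $p_0=p_1=8$. Take a good point $\lambda$ and three $L$-pairs as above. Each pair lies in a cell. Two of the pairs lie in cells of the same type $i$, and their differences span $P$. At each of the eight points of $\Lambda\cap U_i$ we have $|W_A|=4$ for every cell $A$ of type $i$. The corresponding characters are constant on each such cell, so these eight points lie in $P^\perp$. So does $\lambda$, which is not in $U_i$. This contradicts \eqref{eq:eight}.

Next suppose that $\sigma_0$ and $\sigma_1$ are independent. The group $(H_0\cap H_1)/F$ has eight elements and contains $\Gamma$. The ten good points give $|\Gamma|\ge5$, contrary to \eqref{eq:sum-free}.

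Finally, suppose that they span a one-dimensional space. By symmetry we may assume that $\sigma_0\ne0$, and then $H_0\subseteq H_1$. The four points of $A_0$ are affinely independent, so $|U_0|=32$. Thus $H_0\setminus U_0$ consists of three cosets of $U_0$, each made up of four cosets of $F$. By \eqref{eq:p}, each of the three contains at least six points of $\Lambda$. Such a point is good unless it lies in $U_1\setminus F$, and this excludes at most $p_1-6\le2$ points in all. Hence two of the three cosets contain at least five good points each, and the remaining one also contains a good point. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the corresponding parts of $\Gamma$. Then $|\Gamma_1|,|\Gamma_2|\ge3$, and we may choose $\gamma\in\Gamma_3$. The sets $\gamma+\Gamma_1$ and $\Gamma_2$ lie in the same four-element coset of $U_0/F$, so they meet. This again contradicts \eqref{eq:sum-free}.
\end{proof}

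\begin{corollary}\label{cor:spectral}
If $d\le8$, every spectral subset of $G$ is a linear tile.
\end{corollary}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $(E,\Lambda)$ be a spectral pair of size $m$, with both sets containing zero. If $E$ spans a proper subspace, restricting the characters shows that it is spectral there. If $\Lambda\subseteq z^\perp$ for some $z\ne0$, then $W_\Lambda(z)=m$, so $z\notin E+E$, and $\Lambda$ is a spectrum for the image of $E$ in $G/\langle z\rangle$. In both cases, induction and Lemma~\ref{lem:lift} finish the proof.

Assume therefore that both sets span $G$. By Lemma~\ref{lem:power}, $m$ is a power of two, and by Lemma~\ref{lem:quarter} we may assume that $8m\le N$. Since $E$ spans, $N\le2^{m-1}$. Hence $m$ is $8$, $16$, or $32$, and Lemma~\ref{lem:even} shows that both sets are doubly even. If $m=8$, then for $u\ne0$ we have $|W_E(u)|<8$ and so $W_E(u)=0$. This gives $E=G$, which has been excluded. If $m=16$, apply Lemma~\ref{lem:sixteen}. If $m=32$, then $d=8$, and Proposition~\ref{prop:thirtytwo} applies.
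\end{proof}

\section{Tiles}\label{sec:tiles}

\subsection{A universal spectrum}

The next lemma uses the criterion of Lagarias and Szab\'o \cite{LS} for a spectrum common to all complements of a tile. It takes the place of Kadowaki's construction for eight-point sets \cite[Theorem 3.1]{Kadowaki}, and it also covers doubly even sets of 16 points.

\begin{lemma}\label{lem:universal}
If $E\oplus T=G$ and every value of $W_T$ is an integer multiple of $|T|/2$, then $E$ is spectral.
\end{lemma}

\begin{proof}
Translate $T$ to contain zero. Then $w=2W_T/|T|$ takes values in $\{-1,0,1,2\}$. Let $B$ be the set on which $w$ is $-1$ or $2$. Its indicator is $(w^2-w)/2$, so \eqref{eq:parseval} gives $|B|=N/|T|=|E|$.

Let $u,v\in B$. If $w(u)=2$, then $\chi_u=1$ on $T$ and $w(u+v)=w(v)\ne0$. The same reasoning applies if $w(v)=2$. Otherwise each of $\chi_u$ and $\chi_v$ equals one on a quarter of $T$, and both quarters contain zero. The two characters then disagree on less than half of $T$, so again $w(u+v)\ne0$. By \eqref{eq:tiling}, $W_E(u+v)=0$ whenever $u\ne v$. Thus $B$ is a spectrum for $E$.
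\end{proof}

\subsection{Two quadratic forms}

A \emph{quadratic form} is a polynomial function $Q:G\to\Z_2$ of degree at most two with $Q(0)=0$. Let $\varepsilon(Q)$ be the mean of $(-1)^Q$ over $G$. We recall Dickson's normal form \cite[Chapter 15, \S2]{MS}. In suitable linear coordinates,
\[
 Q(u)=u_1u_2+\cdots+u_{2h-1}u_{2h}+\ell(u),
\]
where $\ell$ is linear. The number $2h$, called the \emph{rank} of $Q$, is the rank of the bilinear form $Q(u+v)+Q(u)+Q(v)$. The mean $\varepsilon(Q)$ is $0$ or $\pm2^{-h}$, and when it is positive one can take $\ell=0$. In particular, if $\varepsilon(Q)=\pm1/2$, then $Q$ takes its less frequent value exactly on an affine subspace of codimension two.

\begin{lemma}\label{lem:quadratic}
Let $Q$ and $R$ be quadratic forms with $QR=0$ and $R\ne0$. If $T$ is nonempty and $Q$ vanishes on $\supp W_T$, then $T+T$ contains a subspace $K$ such that $Q$ vanishes on $K^\perp$.
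\end{lemma}

\begin{proof}
We claim that $Q$ has rank at most two, or equals $u_1u_2+u_3u_4$ in suitable coordinates. This is immediate if $\varepsilon(Q)\ge1/4$. Otherwise $QR=0$ gives
\[
 \varepsilon(R)-\varepsilon(Q+R)=1-\varepsilon(Q)>3/4.
\]
Since $\varepsilon(R)\ne1$ and $\varepsilon(Q+R)\ne-1$, these two means must be $1/2$ and $-1/2$. Hence $\{R=1\}$ and $\{Q+R=0\}$ are affine subspaces of codimension two, and they partition $\{Q=0\}$. As they are disjoint, some affine function $\alpha$ equals one on the first and zero on the second. Their indicators are then $\alpha\beta_1$ and $(1+\alpha)\beta_0$, with $\beta_0,\beta_1$ affine. Thus $1+Q=\alpha(\beta_0+\beta_1)+\beta_0$, and $Q$ has rank at most two. This proves the claim.

Write $(-1)^Q=\sum_x\mu(x)\chi_x$. By hypothesis $(-1)^QW_T=W_T$, and Fourier inversion gives
\begin{equation}\label{eq:mu}
 \sum_{x\in G}\mu(x)1_T(t+x)=1\qquad(t\in T).
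\end{equation}

If $Q$ has rank at most two, write $Q(u)=(u\cdot p)(u\cdot q)+u\cdot a$, and put $b=a+p$ and $c=a+q$. Then $Q(u)$ is the majority value among $u\cdot a$, $u\cdot b$, and $u\cdot c$, and
\[
 (-1)^Q=\tfrac12(\chi_a+\chi_b+\chi_c-\chi_{a+b+c}).
\]
Fix $t\in T$. By \eqref{eq:mu}, $1_T(t+a)+1_T(t+b)+1_T(t+c)\ge2$. By symmetry we may assume that $t+a,t+b\in T$. Then $K=\langle a,b\rangle$ lies in $T+T$, and the majority value is zero on $K^\perp$.

If $Q=u_1u_2+u_3u_4$, then in the dual coordinates $\mu(x)=\frac14(-1)^{x_1x_2+x_3x_4}$ on $V=\Z_2^4\times\{0\}$, and $\mu=0$ elsewhere. Let $T_0$ be a nonempty intersection of $T$ with a coset of $V$. Join distinct points $t,t'\in T_0$ when $\mu(t+t')=1/4$. Equation \eqref{eq:mu} says that every vertex of this graph has degree $|T_0|/2+1$. The two ends of an edge therefore have a common neighbor. The differences of these three vertices, together with zero, form a four-element subspace $K\subseteq T+T$ on which $\mu=1/4$. The mean of $(-1)^Q$ over $K^\perp$ is $\sum_{x\in K}\mu(x)=1$, so $Q$ vanishes there.
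\end{proof}

\subsection{Completion of the proof}

The reductions to spanning sets and to sets without periods, with which we begin, go back to Cohen, Litsyn, Vardy, and Z\'emor \cite{CLVZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:fourier} that (3) implies (1) and (2). Corollary~\ref{cor:spectral} shows that (1) implies (3). We prove that (2) implies (3) by induction on $d$, the case $d=0$ being trivial.

Let $E\oplus T=G$ with $0\in E$. If $E$ spans a proper subspace $V$, then $E\oplus(T\cap V)=V$. If one of $E,T$ has a period $z$, then the other maps injectively to $G/\langle z\rangle$, and the two images form a tiling of the quotient. In these cases, induction and Lemma~\ref{lem:lift} apply. We may therefore assume that $E$ spans $G$ and that neither set has a period.

Suppose that four divides $|T|$. By \eqref{eq:mod4}, $W_T(u)\equiv2\pmod4$ whenever $u\cdot\sigma(T)=1$. By \eqref{eq:tiling}, $W_E$ vanishes at every such $u$, and so $E+\sigma(T)=E$. Hence $\sigma(T)=0$, and all values of $W_T$ are divisible by four. The same holds with $E$ and $T$ exchanged.

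If $|T|\le8$, it follows that every value of $W_T$ is a multiple of $|T|/2$; this is automatic when $|T|\le2$. Lemma~\ref{lem:universal} and Corollary~\ref{cor:spectral} then make $E$ a linear tile.

Now let $|T|\ge16$. Since $E$ spans, $16|E|\le N\le2^{|E|-1}$, so $|E|\ge8$. The relation $\sigma(E)=0$ improves the upper bound to $2^{|E|-2}$, which excludes $|E|=8$. As $N\le256$, we are left with $|E|=|T|=16$. Define
\[
 Q(u)=\tfrac14W_E(u)\bmod2,\qquad R(u)=\tfrac14W_T(u)\bmod2.
\]
These functions equal $n_E(u)/2$ and $n_T(u)/2$ modulo two, so they are quadratic forms by \eqref{eq:weights}. By \eqref{eq:tiling}, $Q$ vanishes on $\supp W_T$, and in particular $QR=0$.

If $R=0$, then Lemma~\ref{lem:universal} and Corollary~\ref{cor:spectral} apply once more. If $R\ne0$, take the subspace $K$ given by Lemma~\ref{lem:quadratic}. It lies in $T+T$, so it meets $E+E$ only in zero. The image of $E$ in $G/K$ thus has 16 points, and its Fourier transform is the restriction of $W_E$ to $K^\perp$. Since $Q$ vanishes on $K^\perp$, the image is doubly even. Lemmas~\ref{lem:sixteen} and~\ref{lem:lift} show that $E$ is a linear tile.
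\end{proof}

\section{Why the theorem does not extend to dimension nine}\label{sec:nine}

Ferguson and Iosevich \cite[Section 8]{FI} ask whether every spectral set of 64 points in $\Z_2^9$ has a subspace tiling complement. The answer is no. The complement $T$ used below is an affine copy of the eight-point set in their Proposition~7.1.

\begin{proposition}\label{prop:nine}
There is a set of 64 points in $\Z_2^9$ which is spectral and tiles, but is not a linear tile.
\end{proposition}

\begin{proof}
Identify $\Z_2^9$ with $\F_8^3$, where $\F_8$ is the field with eight elements, and let $\Tr(t)=t+t^2+t^4$. Spans and dimensions are still taken over $\Z_2$. Put
\[
 V_y=\langle y\rangle\times\{q\in\F_8:\Tr(yq)=0\},\qquad
 E=\bigcup_{y\in\F_8}V_y\times\{y\}.
\]
Each $V_y$, including $V_0$, is a subspace with eight elements. Thus $|E|=64$.

We first determine $E+E$. Its points with last coordinate zero come from $\bigcup_yV_y$, which is $\{(p,q):\Tr(pq)=0\}$. Given $(p,q,z)$ with $z\ne0$, choose $y\notin\langle z\rangle$ such that $p\in\langle y,z\rangle$. Then $V_y+V_{y+z}=\langle y,z\rangle\times\F_8$ contains $(p,q)$, and so $(p,q,z)\in E+E$. The complement of $E+E$ is therefore
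\[
 X=\{(p,q,0):\Tr(pq)=1\}.
\]
A subspace tiling complement of $E$ would have dimension three, and its seven nonzero points would lie in $X$. This is impossible, because a polynomial of degree at most two on $\Z_2^3$ takes the value one an even number of times.

Now let $T=\{(p,p^6,0):p\in\F_8\}$. For $p\ne p'$, consider $\Tr\bigl((p+p')(p^6+p'^6)\bigr)$. If one of $p,p'$ is zero, it equals $\Tr(1)=1$. Otherwise $t=p/p'$ satisfies $t^7=1$ and $t\ne1$, and the trace equals
\[
 \Tr(t+t^{-1})=t+t^2+\cdots+t^6=1.
\]
Thus all nonzero differences of $T$ lie in $X$, and $E\oplus T=\F_8^3$. Each of the first two coordinates of $T$ runs through $\F_8$, so $\sigma(T)=0$. By \eqref{eq:mod4}, all values of $W_T$ are divisible by four. Lemma~\ref{lem:universal}, which holds in every dimension, shows that $E$ is spectral.
\end{proof}

\section{Further questions}\label{sec:questions}

Proposition~\ref{prop:nine} leaves Fuglede's conjecture in $\Z_2^9$ open, but it shows that a proof would have to allow nonlinear complements. One may hope that the complement in the example is the only new one needed at density one eighth.

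\begin{question}
Does every spectral set of 64 points in $\Z_2^9$ have a tiling complement which is either a subspace or an affine copy of the set $T$ in Proposition~\ref{prop:nine}?
\end{question}

Lemma~\ref{lem:sixteen} holds in every dimension. For 32 points, the dimension enters through Lemmas~\ref{lem:pairs} and~\ref{lem:six}, and through the last two cases of Proposition~\ref{prop:thirtytwo}.

\begin{question}
For which $d$ is every spectral set of 32 points in $\Z_2^d$ a linear tile?
\end{question}

\end{document}
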